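# A short proof of the ignition laws for bootstrap percolation on near-regular random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rodionov recently determined the critical window of bootstrap percolation with thresholds 1 and 2 on uniform near-regular simple graphs of growing degree $d$. We prove his Gaussian law, his Brownian law and their unification by one short argument. It runs directly on the simple graph and uses one switching count and one linear recursion. It needs no configuration model, enumeration formula or exponential concentration. It also extends the range from $d=o(n^{1/4})$ to $d=o(n^{1/2})$ and removes the lower bound on the normalized branching deficit.

## 1. The theorem

Let $G$ be uniform among the simple graphs on $n$ vertices with a given graphical degree sequence $(d_v)$ of mean $d$. Put $M=nd$, and let $n_k$ be the number of vertices of degree $k$. Independently, each vertex has threshold 1 with probability $\pi$ and threshold 2 otherwise. An independent uniform set of $a$ seeds is active initially. A vertex becomes active once its number of active neighbours reaches its threshold. Let $T_a$ be the final number of active vertices.

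Following [1], define
$$
B(z)=\sum_k\frac{kn_k}{M}\Big[(1-z)^{k-1}+(1-\pi)(k-1)z(1-z)^{k-2}\Big],\qquad F=1-B,
$$
$$
\mathcal R(z)=\frac{z-F(z)}{B(z)},\qquad \alpha_{\det}=\max_{0\le z\le 1/2}\mathcal R(z),
$$
$$
b=1-F'(0),\qquad K=F''(0),\qquad a_0=(n/K)^{1/3},\qquad \lambda=ba_0 .
$$
Let $\Phi$ be the standard normal distribution function, $\mathcal B$ a standard Brownian motion, and
$$
p(x,\lambda)=\mathbb P\Big(\inf_{s\ge0}\{x+\mathcal B(s)-\lambda s+s^2/2\}>0\Big).
$$
We assume that, as $n\to\infty$,
$$
d\to\infty,\qquad \max_v|d_v/d-1|\to0,\qquad \pi d\to1,\qquad d^2/n\to0. \tag{H}
$$
The first three conditions give
$$
1-b=\pi\sum_k\frac{k(k-1)n_k}{M}\to1,\qquad K=(1-2\pi)\sum_k\frac{k(k-1)(k-2)n_k}{M}\sim d^2 .
$$

**Theorem.** *Assume (H). The following hold uniformly over $a\in\{0,\dots,n\}$.*

*(i) If $\lambda\to+\infty$, then*
$$\mathbb P(T_a\ge n/2)=\Phi\Big(\frac{a-n\alpha_{\det}}{\sqrt{nb/K}}\Big)+o(1).$$

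*(ii) If $\lambda\to\ell\in\mathbb R$, then*
$$\mathbb P(T_a\ge n/2)=p(a/a_0,\ell)+o(1).$$
*Here $p(\cdot,\ell)$ is a continuous distribution function, $p(0,\ell)=0$, and $0<p(x,\ell)<1$ for $x>0$.*

*(iii) If $\lambda\to-\infty$, then*
$$\mathbb P(T_a\ge n/2)=1-e^{-2|b|a}+o(1).$$

*(iv) With no assumption on $\lambda$, and with $\lambda_+=\max(\lambda,0)$,*
$$\mathbb P(T_a\ge n/2)=p\Big(\frac{a-n\alpha_{\det}}{a_0}+\frac{\lambda_+^2}{2},\ \lambda\Big)+o(1).$$

### Previous results

Rodionov [1] assumes $d\to\infty$, $|d_v-d|\le C\sqrt d$ and $\pi=(1-c/d)/d$. These imply the first three conditions of (H). The theorem above contains his three main results.

- His Theorem B is (i). Its hypothesis is $\lambda^3=nb^3/K\to\infty$, which forces $d^2/n\to0$.
- His Theorem X is (ii) under the stronger condition $d^4/n\to0$. Its limits 0 and 1, for bounded $\lambda$ and $a/a_0\to0$ or $\infty$, follow from (ii) along subsequences on which $\lambda$ converges.
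- His Corollary C is (iv) when $d^4/n\to0$ and $\lambda$ is bounded below.

The proof in [1] runs in the configuration model, which is simple only with probability $\exp(-d^2/4+O(d))$. An initial part of the exploration is transferred to the simple graph in total variation, using the McKay–Wormald enumeration formula [11]. The rest is controlled by exponential bounds strong enough to survive division by the probability of simplicity. The two parts must meet at a tuned horizon, and [1] shows that no such horizon exists when $n=O(d^4)$. The Gaussian and Brownian limits are proved separately.

The later paper [2, Section 6] extends these laws to more general threshold distributions. It keeps the range $d^4/n\to0$. It again uses the pairing model, the enumeration formula and an early-history comparison [2, Lemmas 2.1 and 6.6].

### What is new

The main contribution is the proof, which never leaves the simple graph. Each exploration step differs from an ideal degree-proportional step by $O(d/n)$. These errors need not have a small sum, as a total variation transfer would require. They need only stay below the martingale noise. Now $jd/n=O(\sqrt j)$ for all $j\le2n$, and $2n$ steps already activate more than half of the vertices. Second moments therefore control the whole process, in all regimes at once.

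The weaker hypotheses (H), part (iii), and the unrestricted form of (iv) are by-products. We do not treat the error rates and small-seed refinements that [1] obtains in narrower regimes, or the general thresholds of [2].

### Credit and tools

The centre $\alpha_{\det}$, the scales in (i) and (ii), and the use of a dyadic tail bound come from [1]. Exploring the simple graph by switchings and martingales follows Joos and Perarnau [8]. Lemma 2 is a standard switching estimate in the tradition of McKay [10]. It also follows from Gao and Ohapkin [5, Theorem 1], but we prove it. Balogh and Pittel [4] compared bootstrap percolation on random regular graphs with a differential equation. Gaussian windows at a bottleneck appear in [6, 7], and Brownian motion with parabolic drift appears in [3, 9].

We use Doob's $L^2$ inequality and textbook facts about Brownian motion, including the Cameron–Martin theorem. We also use the **martingale functional central limit theorem** [12, Theorem 2.1] in the following form. If martingales started at 0 have jumps bounded by constants tending to 0, and their predictable quadratic variations at each fixed time $s$ tend to $s$, then they converge in distribution to $\mathcal B$ in the Skorokhod topology.

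## 2. Scales and the deterministic barrier

Every subsequence has a further subsequence in one of the cases (i)–(iii). So we may assume throughout, also for (iv), that one of these cases holds. Choose the window width $w$ as follows.

| case | $w$ | $\mu:=bw$ | $\gamma:=Kw^3/n$ |
|---|---|---|---|
| (i) | $a_0\sqrt\lambda=\sqrt{nb/K}$ | $\lambda^{3/2}$ | $\lambda^{3/2}$ |
| (ii) | $a_0$ | $\lambda$ | $1$ |
| (iii) | $-1/b$ | $-1$ | $(-\lambda)^{-3}$ |

Since $a_0\to\infty$ and $b\to0$, in each case
$$
w\to\infty,\qquad \varepsilon:=d^2w^2/n\sim\gamma/w\to0. \tag{1}
$$
For $0\le t\le2n$ put
$$
W_t=M-2t,\qquad y_t=\sqrt{W_t/M},\qquad z_t=1-y_t=(1+o(1))\,t/M .
$$
We measure time in units of $m=dw^2$ steps, up to $S=2n/m\to\infty$. The rescaled barrier is
$$
g(s)=\frac nw\,\mathcal R(z_{\lfloor ms\rfloor}),\qquad 0\le s\le S .
$$
All $O(\cdot)$ and $o(\cdot)$ bounds below are deterministic, and $n$ is taken large.

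**Lemma 1.** *There are constants $c_0>0$ and $s_0\ge1$ such that:*

- **(G1)** *$g(0)=0$, and $g(s)=\mu s-\gamma s^2/2+o(1+\gamma)$ uniformly on bounded intervals;*
- **(G2)** *$g(s)\le-c_0\,s(1+\gamma s)$ for $s_0\le s\le S$.*

*Moreover, $n\alpha_{\det}/w=\sup g+o(1)$ and $n\alpha_{\det}=o(w^2)$.*

*Proof.* Choose $k$ with probability $kn_k/M$, and let $Y\sim\mathrm{Bin}(k-1,z)$. Then
$$F(z)=\pi\,\mathbb P(Y=1)+\mathbb P(Y\ge2),$$
which is nondecreasing in $z$. We have $\pi\,\mathbb P(Y=1)=(1-b)z+O(dz^2)$ and
$$
\tbinom{k-1}2z^2(1-z)^{k}\le\mathbb P(Y\ge2\mid k)\le\tbinom{k-1}2z^2 .
$$
Hence, uniformly for $0\le z\le3/d$,
$$
z-F(z)=bz-\theta(z)Kz^2/2,\qquad e^{-dz}-o(1)\le\theta(z)\le1+o(1).
$$
On the same range, the definition of $B$ gives
$$
B(z)=(1+dz)e^{-dz}+o(1),\qquad B'(z)=O(d). \tag{2}
$$

As $m\to\infty$, it suffices to prove (G1) and (G2) at the points $s=j/m$. There $z_j=(1+o(1))sw^2/n\le 3/d$, so
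$$
B(z_j)\,g(s)=(1+o(1))\,\mu s-(1+o(1))\,\theta(z_j)\,\gamma s^2/2 .
$$
For bounded $s$ we have $dz_j\to0$, so $B(z_j)$ and $\theta(z_j)$ tend to 1. Since $\mu=O(1+\gamma)$, this gives (G1). For all $s\le S$, we have $0<B(z_j)\le1$, and $\theta(z_j)$ is bounded below by a positive constant. This gives (G2), because either $\gamma\ge1$ and $\mu=O(\gamma)$, or $\mu=-1$.

By (2), $F(z_{2n})\to1-3e^{-2}>1/2$. So $\mathcal R<0$ on $[z_{2n},1/2]$, and $\alpha_{\det}$ is attained in $[0,z_{2n}]$. On that interval $\mathcal R=1-(1-z)/B$ has derivative $O(d)$, and the points $z_j$ have spacing $O(1/M)$. Therefore $n\alpha_{\det}=w\sup g+O(1)$. Finally, $0\le\sup g=O(1+\gamma)=o(w)$ by (G1), (G2) and (1). ∎

## 3. Exploring the simple graph

Reveal the seeds, and then reveal one edge per step. Let $r_v$ be the current number of unrevealed edges at $v$. After $j$ steps, $\sum_v r_v=M-2j=W_j$. Define the queue
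$$
Q_j=\sum_{v\text{ active}}r_v .
$$
If $Q_j>0$, take the lowest-numbered active vertex $u$ with $r_u>0$, and reveal a uniformly chosen unrevealed edge $uv$. We say that $v$ is *hit*. When an inactive vertex is hit for the first time, read its threshold and activate it if the threshold is 1. When an inactive vertex is hit for the second time, activate it.

Stop at $\tau=\min\{j:Q_j=0\}$. All edges at active vertices have then been revealed, so the active set is final. In particular $T_a\le a+\tau$.

Let $\mathcal F_j$ be the history of the first $j$ steps. Given $\mathcal F_j$, the graph is uniform on the set $\mathcal G$ of simple graphs that have the prescribed degrees and contain the revealed edges. Indeed, every graph in $\mathcal G$ produces the observed history with the same probability. The unread thresholds keep their product law and remain independent of $G$.

**Lemma 2.** *For $j<\min(\tau,2n)$,*
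$$
\sum_v\Big|\mathbb P(v\text{ is hit at step }j+1\mid\mathcal F_j)-\frac{r_v}{W_j}\Big|=O(d/n).
$$

*Proof.* Write $W=W_j\sim nd$. The vertex $u$ and its revealed neighbours cannot be hit, and they contribute $O(d^2/W)=O(d/n)$ to the sum.

Fix any other vertex $v$. Split $\mathcal G$ into the graphs $\mathcal G^+$ that contain $uv$ and the graphs $\mathcal G^-$ that do not. A *switching* takes a graph in $\mathcal G^+$ to one in $\mathcal G^-$ by

$$\text{deleting three unrevealed edges } uv,\ v_1v_2,\ v_3v_4\quad\text{and adding three non-edges } uv_1,\ v_2v_3,\ v_4v .$$

It is specified by the ordered tuple $(v_1,\dots,v_4)$ of vertices outside $\{u,v\}$, where $v_1=v_4$ is allowed. Every graph in $\mathcal G$ has $W$ oriented unrevealed edges. A closed neighbourhood $\Gamma(\cdot)$ meets only $O(d^2)$ edges.

- Each graph in $\mathcal G^+$ is the source of $W^2(1-O(d/n))$ switchings. There are at most $W^2$ choices of oriented unrevealed edges $v_1v_2$ and $v_3v_4$. Every choice with $v_1,v_4\notin\Gamma(u)\cup\Gamma(v)$ and $v_3\notin\Gamma(v_2)$ is valid.
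- Each graph in $\mathcal G^-$ is the result of $r_ur_vW(1-O(d/n))$ switchings. There are $r_ur_v$ choices of unrevealed edges $uv_1$ and $vv_4$, and at most $W$ choices of an oriented unrevealed edge $v_2v_3$. Every choice with $v_2,v_3\notin\Gamma(v_1)\cup\Gamma(v_4)$ is valid.

Thus $|\mathcal G^+|=(1+O(d/n))\,|\mathcal G^-|\,r_ur_v/W$. Since $r_ur_v/W=O(d/n)$, it follows that
$$\mathbb P(uv\in G\mid\mathcal F_j)=(1+O(d/n))\,r_ur_v/W.$$
If present, the edge $uv$ is chosen with probability $1/r_u$. Summing over $v$ proves the lemma. ∎

## 4. The queue as barrier plus noise

**Lemma 3.** *Suppose $a=o(w^2)$. There is a random function $\zeta$ on $[0,S]$ such that*
$$
Q_j=dw\,y_jB(z_j)\,\Big[\frac aw-g(s)-\zeta(s)\Big]\qquad\text{whenever } j=\lfloor ms\rfloor\le\tau, \tag{3}
$$
*and:*

- **(Z1)** *$\zeta$ converges in distribution to $\mathcal B$ on every bounded interval;*
- **(Z2)** *$\mathbb E\sup_{[0,s]}|\zeta|=O\big(\sqrt s\,(1+\gamma s)\big)$ uniformly for $1\le s\le S$.*

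*Moreover, $\mathbb P(\tau>2n,\ T_a<n/2)\to0$.*

*Proof.* Throughout, $j\le2n$. Note that $a=o(n)$ by (1).

**Step 1: a linear recursion.** An inactive vertex has *type* $(k,i)$ if it has degree $k$ and has been hit $i\in\{0,1\}$ times. Let $X_j$ be the vector of type counts, indexed by the types with $n_k>0$. Put $\rho_{k,i}=k-i$. Then
$$Q_j=W_j-\langle\rho,X_j\rangle.$$
Define a matrix $A$ by
$$
(Ax)_{k,0}=-kx_{k,0},\qquad (Ax)_{k,1}=(1-\pi)kx_{k,0}-(k-1)x_{k,1}.
$$
One step changes $X_j$ by at most 2 in $\ell^1$. So for $j<\min(\tau,2n)$, Lemma 2 gives
$$
\mathbb E[X_{j+1}\mid\mathcal F_j]=(I+A/W_j)X_j+O(d/n)\quad\text{in }\ell^1 .
$$
Since $y_t'=-y_t/W_t$, the equation $\bar X'=A\bar X/W_t$ with $\bar X(0)=\mathbb EX_0$ is solved by
$$
\bar X_{k,0}(t)=(1-\tfrac an)\,n_k\,y_t^k,\qquad \bar X_{k,1}(t)=(1-\tfrac an)\,n_k(1-\pi)\,k\,z_t\,y_t^{k-1}.
$$
We have $\|\bar X\|_1\le n$, and so $\|\bar X''\|_1=\|(A^2+2A)\bar X\|_1/W_t^2=O(1/n)$. Hence the deviation $D_j=X_j-\bar X(j)$ satisfies
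$$
D_{j+1}=(I+A/W_j)D_j+\beta_j+\xi_{j+1},\qquad\|\beta_j\|_1=O(d/n),\quad\|\xi_{j+1}\|_1\le4, \tag{4}
$$
where $\xi_{j+1}=X_{j+1}-\mathbb E[X_{j+1}\mid\mathcal F_j]$ is a martingale difference.

For $\tau\le j<2n$ we *define* $D_{j+1}$ by (4). In this range take $\beta_j=0$, and let $\xi_{j+1}$ be $\pm d^{-1/2}$ times a fixed coordinate vector, with a fresh fair sign that is added to $\mathcal F_{j+1}$.

By the definition of $B$, we have $\langle\rho,\bar X(j)\rangle=(1-a/n)My_jB(z_j)$. Together with $W_j=My_j^2$, this gives the exact identity
$$
W_j-\langle\rho,\bar X(j)\rangle=d\,y_jB(z_j)\,[a-n\mathcal R(z_j)] .
$$
So (3) holds with
$$
\zeta(s)=\frac{\langle\rho,D_j\rangle}{dw\,y_jB(z_j)},\qquad j=\lfloor ms\rfloor .
$$
By (2), the factor $y_jB(z_j)$ is at least $1/3$, and it tends to 1 uniformly for bounded $s$. We may therefore ignore it when proving (Z1) and (Z2).

**Step 2: linear statistics.** We claim that for every deterministic vector $f$,
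$$
\mathbb E|\langle f,D_j\rangle|=O\big(\|f\|_\infty(\sqrt a+\sqrt j)\big). \tag{5}
$$
Assume $\|f\|_\infty\le1$. The matrices $I+A/W_i$ are nonnegative and have column sums at most 1. Iterating (4) therefore gives deterministic vectors $f_0,\dots,f_j$ with $\|f_i\|_\infty\le1$ and
$$
\langle f,D_j\rangle=\langle f_0,D_0\rangle+\sum_{i=1}^{j}\langle f_i,\beta_{i-1}\rangle+\sum_{i=1}^{j}\langle f_i,\xi_i\rangle .
$$
The first term is a centred sum of $a$ numbers in $[-1,1]$ sampled without replacement, so its variance is at most $a$. The second is $O(jd/n)=O(\sqrt j)$, because $j\le2n$ and $d^2\le n$. The third is a sum of martingale differences bounded by 4, so its variance is at most $16j$. This proves (5).

Take $f=\mathbf 1$ and $j=2n$. On $\{\tau>2n\}$, the number of inactive vertices after $2n$ steps is
$$(3e^{-2}+o(1))\,n+\langle\mathbf 1,D_{2n}\rangle,$$
and $\mathbb E|\langle\mathbf 1,D_{2n}\rangle|=O(\sqrt n)$. Since $3e^{-2}<1/2$, the last assertion of the lemma follows.

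**Step 3: the drift is negligible.** By (4), $\langle\rho,D_j\rangle=N_j+V_j$, where
$$
N_j=\sum_{i=1}^j\langle\rho,\xi_i\rangle,\qquad V_j=\langle\rho,D_0\rangle+\sum_{i<j}\Big(\frac{\langle A^{\mathsf T}\rho,D_i\rangle}{W_i}+\langle\rho,\beta_i\rangle\Big).
$$
Here $\|\rho\|_\infty=O(d)$ and $\|A^{\mathsf T}\rho\|_\infty/W_i=O(d/n)$. The triangle inequality and (5) give
$$
\mathbb E\max_{i\le j}|V_i|=O\Big(d\sqrt a+\frac{dj}{n}\big(\sqrt a+\sqrt j+d\big)\Big).
$$
For $j\le ms$ with $s\ge1$, we have $dj/n\le\varepsilon s$ and $\sqrt a+\sqrt j+d=O(dw\sqrt s)$. Thus
$$
\mathbb E\max_{j\le ms}\frac{|V_j|}{dw}=O\Big(\frac{\sqrt a}{w}+\varepsilon s^{3/2}\Big), \tag{6}
$$
which tends to 0 for fixed $s$.

**Step 4: the martingale.** Let $j<\min(\tau,2n)$. At most $a+j$ vertices are seeds or have been hit, and at most $j$ vertices have a type $(k,1)$. By Lemma 2, the next step activates a vertex with conditional probability
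$$
\pi\Big(1-O\Big(\frac{a+j+d}{n}\Big)\Big)+O\Big(\frac{j+d}{n}\Big)=\frac{1+o(1)}{d}+O\Big(\frac jn\Big).
$$
An activating step lowers $\langle\rho,X_j\rangle$ by $(1+o(1))d$. Any other step lowers it by 0 or 1. So the decrement has conditional second moment $(1+o(1))d+O(d^2j/n)$ and conditional mean $O(1+dj/n)$. Since $j\le 2n$, its conditional variance is
$$
\mathbb E[\langle\rho,\xi_{j+1}\rangle^2\mid\mathcal F_j]=d\,\big(1+o(1)+O(dj/n)\big).
$$
By construction this formula also holds for $j\ge\tau$.

As $dm=(dw)^2$, the martingale $N_{\lfloor ms\rfloor}/(dw)$ has predictable quadratic variation
$$\frac{\lfloor ms\rfloor}{m}\big(1+o(1)+O(\varepsilon s)\big).$$
Its jumps are $O(1/w)$. It therefore converges to $\mathcal B$ by the martingale functional central limit theorem. With (6), this gives (Z1). Doob's inequality gives
$$\mathbb E\max_{j\le ms}\frac{|N_j|}{dw}=O\big(\sqrt{s(1+\varepsilon s)}\big).$$
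With (6) and $\varepsilon\le\gamma$, this gives (Z2). ∎

## 5. The supremum of barrier plus noise

Put
$$U_\ell=\sup_{s\ge0}\{\mathcal B(s)+\ell s-s^2/2\}.$$
This supremum is finite and attained, since $\mathcal B(s)=o(s)$ almost surely. By symmetry, $p(x,\ell)=\mathbb P(U_\ell<x)$.

**Lemma 4.** *Let $g$ be any deterministic functions satisfying (G1) and (G2), and let $\zeta$ be any random functions satisfying (Z1) and (Z2). The domain may be $[0,S]$ or $[0,\infty)$. Then, uniformly for $L\ge s_0$,*
$$
\mathbb P\Big(\sup_{s\ge L}(g+\zeta)>-c_0L/2\Big)=O(L^{-1/2}). \tag{7}
$$
*Moreover, $\sup(g+\zeta)-\sup g$ converges in distribution to*
$$
\mathcal B(1)\ \text{ in case (i)},\qquad U_\ell-\ell_+^2/2\ \text{ in case (ii)},\qquad \sup_{s\ge0}\{\mathcal B(s)-s\}\ \text{ in case (iii)}.
$$
*In cases (ii) and (iii), $\sup g$ tends to $\ell_+^2/2$ and to $0$, respectively.*

*Proof.* By (G2), the event in (7) forces $\sup_{s\le2h}|\zeta|>\frac{c_0}2h(1+\gamma h)$ for some $h\in\{L,2L,4L,\dots\}$. For each $h$, this has probability $O(h^{-1/2})$ by (Z2) and Markov's inequality. Summing over $h$ gives (7).

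Fix a large $L$. By (G2) and $g(0)=0$, we have $\sup g=\sup_{[0,L]}g$. Also $g(0)+\zeta(0)\to0$ in probability. So by (7), $\sup(g+\zeta)=\sup_{[0,L]}(g+\zeta)$ except with probability $O(L^{-1/2})+o(1)$. It therefore suffices to find the limit on $[0,L]$ and then let $L\to\infty$.

In cases (ii) and (iii), $g$ converges uniformly on $[0,L]$, to $\ell s-s^2/2$ and to $-s$ respectively. The claims follow from (Z1) and continuity of the supremum.

In case (i), $\gamma\to\infty$ and $g/\gamma\to s-s^2/2$ uniformly on $[0,L]$. Fix $\delta\in(0,1)$ and put $I_\delta=[1-\delta,1+\delta]$. Then $g-\sup g\to-\infty$ uniformly on $[0,L]\setminus I_\delta$, while $\sup_{[0,L]}|\zeta|$ is tight. So, with probability tending to 1, the suprema of $g$ and $g+\zeta$ over $[0,L]$ equal their suprema over $I_\delta$. Their difference then lies between $\inf_{I_\delta}\zeta$ and $\sup_{I_\delta}\zeta$. Apply (Z1) and let $\delta\to0$. ∎

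## 6. Proof of the theorem

**The limit laws are continuous.** Let $\Psi$ be the distribution function of the limit in Lemma 4. In case (i), $\Psi=\Phi$. In case (iii), it is classical that $\Psi(x)=1-e^{-2x}$ for $x\ge0$.

For case (ii), the Cameron–Martin theorem shows that on each $[0,L]$ the law of $\mathcal B(s)+\ell s-s^2/2$ is equivalent to Wiener measure. Its maximum over $[0,L]$ therefore has no atoms. Since $U_\ell$ equals this maximum for some integer $L$, it has no atoms either. So $p(\cdot,\ell)$ is a continuous distribution function with $p(0,\ell)=0$, and $\Psi(x)=p(x+\ell_+^2/2,\ell)$.

Next let $x>0$. We have $p(x,\ell)<1$ because $U_\ell\ge\mathcal B(1)+\ell-1/2$. Replacing $\mathcal B(s)$ by $\mathcal B(s)-k\min(s,1)$ gives an equivalent law, again by Cameron–Martin. The corresponding supremum decreases to 0 almost surely as $k\to\infty$, so for some $k$ it is below $x$ with positive probability. Hence $p(x,\ell)>0$.

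**Parts (i)–(iii).** Suppose first that $a=o(w^2)$. Since $Q_j>0$ for $j<\tau$ and $Q_\tau=0$, identity (3) gives
$$
\{\tau>2n\}=\{\sup(g+\zeta)<a/w\}.
$$
By Lemma 3, $\mathbb P(\tau>2n,\ T_a<n/2)\to0$. Conversely, suppose $\tau\le2n$ and $T_a\ge n/2$. Then $\tau\ge T_a-a\ge n/3$. So $g+\zeta$ takes the value $a/w\ge0$ at the time $\tau/m\ge S/6$. By (7), this has probability $O(S^{-1/2})=o(1)$. Using Lemma 1, we conclude that
$$
\mathbb P(T_a\ge n/2)=\mathbb P\Big(\sup(g+\zeta)-\sup g<\frac{a-n\alpha_{\det}}w+o(1)\Big)+o(1). \tag{8}
$$

We claim that
$$
\sup_{0\le a\le n}\Big|\mathbb P(T_a\ge n/2)-\Psi\Big(\frac{a-n\alpha_{\det}}w\Big)\Big|\to0 . \tag{9}
$$
By passing to subsequences, it suffices to treat sequences $a=a(n)$ with $(a-n\alpha_{\det})/w\to x\in[-\infty,+\infty]$.

If $x<+\infty$, then $0\le a\le n\alpha_{\det}+O(w)=o(w^2)$. So (8) and Lemma 4 give $\mathbb P(T_a\ge n/2)\to\Psi(x)$.

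If $x=+\infty$, we use that $\mathbb P(T_a\ge n/2)$ is nondecreasing in $a$, as nested seed sets show. Comparison with $\lfloor n\alpha_{\det}+x'w\rfloor$ seeds gives a lower limit of at least $\Psi(x')$ for every $x'>0$. So the limit is 1, and (9) is proved.

In case (i), (9) is the assertion. In cases (ii) and (iii), Lemmas 1 and 4 show that $n\alpha_{\det}/w$ tends to $\ell_+^2/2$ and to 0, respectively. The assertions then follow from (9) and the uniform continuity of $\Psi$.

**Part (iv).** Put $\eta=w/a_0$, so that $\mu=\lambda\eta$ and $\gamma=\eta^3$. Let $g^*(s)=\mu s-\gamma s^2/2$. Rescaling Brownian time by $\eta^2$ gives
$$
\frac{U_\lambda-\lambda_+^2/2}{\eta}\ \overset{d}{=}\ \sup(g^*+\mathcal B)-\sup g^* .
$$
The function $g^*$ satisfies (G1) and (G2), and $\mathcal B$ satisfies (Z1) and (Z2). So Lemma 4 gives
$$p(\eta x+\lambda_+^2/2,\lambda)\to\Psi(x).$$
The convergence is uniform in $x$ because $\Psi$ is a continuous distribution function. Take $x=(a-n\alpha_{\det})/w$ and combine this with (9). ∎

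## References

[1] A. Rodionov, *Finite-size ignition laws near a vanishing branching deficit on near-regular simple graphs*, arXiv:2610.38912 (2026).

[2] A. Rodionov, *Seed barriers and ignition windows for bootstrap percolation with heterogeneous thresholds*, arXiv:2612.00492 (2026).

[3] D. Aldous, *Brownian excursions, critical random graphs and the multiplicative coalescent*, Ann. Probab. 25 (1997), 812–854.

[4] J. Balogh and B. Pittel, *Bootstrap percolation on the random regular graph*, Random Structures Algorithms 30 (2007), 257–286.

[5] P. Gao and Y. Ohapkin, *Subgraph probability of random graphs with specified degrees and applications to chromatic number and connectivity*, arXiv:2007.02216.

[6] S. Janson and M. J. Luczak, *Asymptotic normality of the $k$-core in random graphs*, Ann. Appl. Probab. 18 (2008), 1085–1137.

[7] S. Janson, T. Łuczak, T. Turova and T. Vallier, *Bootstrap percolation on the random graph $G_{n,p}$*, Ann. Appl. Probab. 22 (2012), 1989–2047.

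[8] F. Joos and G. Perarnau, *Critical percolation on random regular graphs*, Proc. Amer. Math. Soc. 146 (2018); arXiv:1703.03639.

[9] A. Martin-Löf, *The final size of a nearly critical epidemic, and the first passage time of a Wiener process to a parabolic barrier*, J. Appl. Probab. 35 (1998), 671–682.

[10] B. D. McKay, *Subgraphs of random graphs with specified degrees*, Congr. Numer. 33 (1981), 213–223.

[11] B. D. McKay and N. C. Wormald, *Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$*, Combinatorica 11 (1991), 369–382.

[12] W. Whitt, *Proofs of the martingale FCLT*, Probab. Surv. 4 (2007), 268–302.
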